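# Network Coding: How many bits does zero error cost?

Claude

*Autonomous unpublished manuscript*

*Abstract*—When all the sources of a network sit at one node, every rate achievable with vanishing error is achievable with zero error. Chan and Grant proved this using entropy functions, and Langberg and Effros obtained a finite block length version using random partitions. We give a short proof of the finite block length theorem, with a slightly better bound, and deduce the capacity statement from it. The proof rests on one fact: giving up one bit of each message squares the error probability. The only tools are averaging and the choice of a complementary subspace. The same argument handles *index coding* and gives the reduction from error reduction to *edge removal*.

## I. INTRODUCTION

A network code lets each node send arbitrary functions of what it has received [1]. Such a code may be required to decode every tuple of source messages, or only all but an $\varepsilon$ fraction of them. For independent sources in a general directed network, it is, to our knowledge, still open whether the two requirements give the same capacity as $\varepsilon\to0$.

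This work concerns the case of *co-located* sources, where the answer is known to be yes. Our aim is to make the reason as simple as possible.

### A. Previous work

Chan and Grant [2], [3] proved the equality for co-located sources through entropy functions and quasi-uniform random variables. Langberg and Effros [4] proved a quantitative form at a fixed block length. They partition each message set at random and show that every product of cells contains a correctly decoded tuple. This takes a conditional estimate along a diagonal of the product, followed by a union bound. To pass to capacity, they lengthen the code using Gilbert–Varshamov outer codes, random permutations and the Chernoff bound. They also treat index coding and connect the question to the edge removal problem of [5].

Random partitions or permutations likewise underlie Willems's comparison of average and maximal error in broadcast channels [6], its adaptation to cooperating encoders [7], and recent zero-error codes for deterministic broadcast channels [8]. For index coding, Alon et al. [9] cover the message space by random copies of one decodable set. Kosut and Kliewer [10] relate edge removal to strong converses, and undirected networks are settled in [11].

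The squaring argument we use (Lemma 3.1) is classical in other settings. It is the greedy construction of linear covering codes of Goblick [12], Cohen [13], and Delsarte and Piret [14]. It also appears in the analysis of linear hashing by Alon et al. [15]. We claim no novelty for it and include its short proof.

### B. Our contribution

We give a new proof of the main theorem of [4], stated below as Theorem 1. The source node adds a *shift* to the message tuple so as to move it out of the set on which the given code fails. The difficulty is that the terminals do not know the shift, and the network may have no spare capacity to tell them. Our observation is that they need not know it if the shifts form a *subspace* of small dimension. Each coordinate of the shift then lies in a small subspace, and a terminal removes it by a fixed projection. The squaring argument supplies exactly such a subspace.

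This replaces the random partitions and their analysis. The outer codes are also unnecessary, since plain repetition is enough to pass to capacity. The proof uses no outside results.

Section II sets out the model, and Section III contains the whole proof of the main theorem. Sections IV and V derive the results on index coding and edge removal from the same lemma. In Section V one constant differs from that printed in [4], for a reason explained in Remark 5.1.

## II. MODEL

We use the model of [4]. An instance $\mathcal I=(G,S,T,B)$ consists of a directed acyclic network $G$ with edge capacities $c_e$, sources $S=\{s_1,\dots,s_k\}$, terminals $T$, and a matrix $B$ recording which sources each terminal requires. The sources hold independent messages, each uniform on a set of size $M$. They are *co-located* if a single node holds all $k$ messages.

In a code of block length $n$, each edge $e$ carries one of at most $2^{c_en}$ symbols, determined by the information available at its tail. A message tuple is *good* if every terminal correctly decodes all the messages it requires, and *bad* otherwise. The error of the code is the fraction of bad tuples.

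The instance is *$(\varepsilon,R,n)$-feasible* if it has a code of block length $n$ with $M\ge 2^{Rn}$ and error at most $\varepsilon$. This is trivially so when $R\le 0$. It is *$(\varepsilon,R)$-feasible* if, for every $\delta>0$, it is $(\varepsilon,R(1-\delta),n)$-feasible for some $n$. Logarithms are to base 2.

Two elementary operations on codes will be used.

- **Shrinking.** We may decrease $M$ without increasing the error. Indeed, restricting the messages to independent, uniformly random subsets of the desired size leaves the expected error unchanged. In particular, our definition agrees with that of [4] whenever $2^{Rn}$ is an integer.
- **Repeating.** Running $c$ independent copies of an $(\varepsilon,R,n)$ code gives a $(1-(1-\varepsilon)^c,R,cn)$ code.

## III. A SHORT PROOF FOR CO-LOCATED SOURCES

For $0\le\varepsilon<1$ and $Rn\ge1$, put
$$\Delta=\Delta(\varepsilon,R,n)=\log\frac{4kRn}{1-\varepsilon}.$$
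We show that zero error costs at most $\Delta$ bits of each message.

*Theorem 1:* Let $\mathcal I$ have $k$ co-located sources.

(a) If $\mathcal I$ is $(\varepsilon,R,n)$-feasible, with $\varepsilon<1$ and $Rn\ge1$, then it is $(0,R-\Delta/n,n)$-feasible.

(b) If $\mathcal I$ is $(\varepsilon,R)$-feasible for every $\varepsilon>0$, then it is $(0,R)$-feasible.

Once $Rn\ge4k$, we have $\Delta\le 2\log(Rn)-\log(1-\varepsilon)$. So (a) gives the zero-error rate
$$R\left(1+\frac{\log(1-\varepsilon)}{Rn}-\frac{2\log(Rn)}{Rn}\right)$$
of [4, Theorem 1], at the same block length and uniformly in $\varepsilon$.

*Proof:* (a) By shrinking, take each message set to be $\mathbb F_2^m$, where $m=\lfloor Rn\rfloor$. Let $d=\lceil\log\frac{km}{1-\varepsilon}\rceil$. Apply Lemma 3.1 below to the bad tuples in $(\mathbb F_2^m)^k$. It gives a subspace $L$ of dimension at most $d$ such that, for every tuple $y$, some $v\in L$ makes $y+v$ good.

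Let $P_i\subseteq\mathbb F_2^m$ be the projection of $L$ onto the $i$th message. Then $\dim P_i\le d$. Choose a complement $W_i$, so that
$$\mathbb F_2^m=W_i\oplus P_i .$$
The new message set of source $i$ is $W_i$.

Given $y\in W_1\times\dots\times W_k$, the source node picks $v\in L$ with $y+v$ good and runs the old code on $y+v$. A terminal that requires source $i$ therefore decodes $y_i+v_i$ correctly. Since $y_i\in W_i$ and $v_i\in P_i$, it obtains $y_i$ as the $W_i$-component of this vector. The new code never errs, and $\dim W_i\ge m-d\ge Rn-\Delta$.

(b) Fix $0<R'<R$ and $0<\varepsilon<1$, and take an $(\varepsilon,R',n)$ code. Repeat it $c$ times and apply (a). The loss in rate is at most
$$\frac{\Delta(1-(1-\varepsilon)^c,R',cn)}{cn}\;\le\;\log\frac1{1-\varepsilon}+\frac{\log(4kR'cn)}{cn}.\tag{1}$$
The first term is small when $\varepsilon$ is small, whatever $n$ is. The second vanishes as $c\to\infty$. Since $R'$ may be arbitrarily close to $R$, the instance is $(0,R)$-feasible. ∎

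It remains to find the shifts. We state the lemma for any abelian group, which avoids rounding in later sections.

*Lemma 3.1:* Let $U$ be a finite abelian group with $|U|>1$, and let $A\subseteq U$ have density at most $\varepsilon<1$. Let $d$ be an integer with $2^d\ge\frac{\log|U|}{1-\varepsilon}$. Then there are $h_1,\dots,h_d\in U$ whose set $L$ of subset sums has no translate $y+L$ contained in $A$. If $U$ is a vector space over $\mathbb F_2$, then $L$ is a subspace of dimension at most $d$.

*Proof:* Put $A_0=A$ and
$$A_j=\{y:\ y\in A_{j-1}\text{ and }y+h_j\in A_{j-1}\},$$
so that $A_d=\{y: y+L\subseteq A\}$. If $y$ and $h_j$ are independent and uniform in $U$, then so are $y$ and $y+h_j$. The density of $A_j$, averaged over $h_j$, is therefore the square of the density of $A_{j-1}$. Choose each $h_j$ in turn to do no worse than this average. Then $A_d$ has density at most
$$\varepsilon^{2^d}\le e^{-(1-\varepsilon)2^d}\le e^{-\log|U|}<1/|U|,$$
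so it is empty. Over $\mathbb F_2$, the subset sums of $h_1,\dots,h_d$ form their span. ∎

*Remark 3.1:* The proof also covers the *super-node* setting of [2], [4]. There the sources are separate, but one node knows all the messages and has a small link to each source. That node selects $v\in L$ and names it to the sources in $d$ bits. Source $i$ then runs the old code on $y_i+v_i$, and the terminals decode as above.

## IV. ZERO ERROR FOR "INDEX CODING"

If the terminals can be told the shift, no projection is needed and the messages keep their full size. Take an $(\varepsilon,R,n)$ code with $\varepsilon<1$ and $Rn\ge 1$, and shrink its message sets to $\mathbb Z_M$, where $M=\lceil2^{Rn}\rceil$. Apply Lemma 3.1 to $\mathbb Z_M^k$ with $d=\lceil\log\frac{k\log M}{1-\varepsilon}\rceil$. Since $\log M\le2Rn$, we have $d\le\Delta$. This gives:

$(\ast)$ *There is a set of at most $2^d$ shifts, with $d\le\lfloor\Delta\rfloor$, such that for every $y\in\mathbb Z_M^k$ one of them, $v(y)$, makes $y+v(y)$ good.*

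In an index coding instance, every source has an edge to a node $u$, a bottleneck edge joins $u$ to $u'$, and $u'$ has an edge to every terminal. Some sources also have *side information* edges leading directly to terminals. All capacities are 1. As in the proof in [4], the sources will forward their messages whole, so we work in the range $R\le1$.

*Theorem 2:* Let $\mathcal I$ be an index coding instance with $k$ sources, and let $R\le1$.

(a) If $\mathcal I$ is $(\varepsilon,R,n)$-feasible, with $\varepsilon<1$ and $Rn\ge1$, then it is $(0,Rn/n',n')$-feasible for every integer $n'\ge n+\lfloor\Delta\rfloor$.

(b) If $\mathcal I$ is $(\varepsilon,R)$-feasible for every $\varepsilon>0$, then it is $(0,R)$-feasible.

Since $Rn/n'\ge R-(n'-n)/n$ for $R\le 1$, part (a) contains the bound of [4, Theorem 2] once $Rn\ge4k$.

*Proof:* Each source sends $y_i$ on all its edges. Node $u$ computes $v=v(y)$ from $(\ast)$. It sends the bottleneck symbol that the old code would produce on $y+v$, together with the $d$-bit name of $v$. Node $u'$ forwards both.

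A terminal adds $v_i$ to each side information message $y_i$. It can now compute everything it would have received when the old code is run on the good tuple $y+v$. It decodes and subtracts the shift. This proves (a).

For (b), repeat the code first. By (1), the ratio of $\Delta$ to the block length can be made arbitrarily small. ∎

## V. ERROR REDUCTION AND "EDGE REMOVAL"

Langberg and Effros [4] compare the following two propositions about general instances. Neither is asserted here. In both, $\varepsilon'\in[0,1/2]$.

*Proposition 5.1 (Error reduction, with parameter $c_1$):* For $\alpha>0$, every $(1-(1-\varepsilon')2^{-\alpha n},R,n)$-feasible instance is $(\varepsilon',R-c_1\alpha,n)$-feasible.

*Proposition 5.2 (Edge removal, with parameter $c_2$):* Deleting an edge of capacity $\alpha$ from an $(\varepsilon',R,n)$-feasible instance leaves an $(\varepsilon',R-c_2\alpha,n)$-feasible instance.

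The first implication is an averaging argument, which we recall from [4].

*Theorem 3:* Proposition 5.1 implies Proposition 5.2 with $c_2=c_1$.

*Proof:* The edge carries at most $2^{\alpha n}$ symbols. Hence, for some symbol $z$, at least a $(1-\varepsilon')2^{-\alpha n}$ fraction of all tuples are good and place $z$ on the edge. Delete the edge and let its head act as though it had received $z$. Those tuples remain good, so Proposition 5.1 applies. ∎

The converse uses the auxiliary network of [2], [4], with one change: the relay also reaches the terminals.

*Theorem 4:* Proposition 5.2 implies Proposition 5.1, for $Rn\ge1$, with
$$c_1=c_2\left(1+\frac{\log(8kRn)}{\alpha n}\right).$$

*Proof:* Let $\mathcal I$ be $(\varepsilon,R,n)$-feasible, where $1-\varepsilon=(1-\varepsilon')2^{-\alpha n}\ge2^{-\alpha n-1}$. Then $(\ast)$ holds with $d\le\alpha n+\log(8kRn)$.

Enlarge $\mathcal I$ as follows. Move message $i$ to a new node $s_i'$, with edges to $s_i$ and to a new super-node $s$. Join $s$ to a new relay $r$ by an edge of capacity $d/n$. Join $r$ to every $s_i$ and to every terminal. Give the new edges other than $(s,r)$ enough capacity to forward what their tails know.

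The enlarged instance is $(0,R,n)$-feasible. Node $s$ announces $v=v(y)$ through $r$, each $s_i$ runs the old code on $y_i+v_i$, and the terminals decode and subtract the shift.

Now delete $(s,r)$. Proposition 5.2, applied with error 0, gives a zero-error code of rate $R-c_2d/n\ge R-c_1\alpha$. In this code $r$ sends only constants, $s$ sends nothing, and each $s_i$ can simulate $s_i'$. It is therefore a code for $\mathcal I$. ∎

*Remark 5.1:* The value printed in [4, Theorem 4] is $c_1=c_2+1+\frac{2\log(Rn)}{\alpha n}$. Step (c) of that proof deletes an edge of capacity $\alpha+\frac{2\log(Rn)}n$ but charges only $c_2\alpha$ for it. With the full charge, that argument gives $(c_2+1)\bigl(1+\frac{2\log(Rn)}{\alpha n}\bigr)$, and Theorem 4 improves on this for $Rn\ge8k$.

Our value is also at most the printed one whenever $c_2\log(8kRn)\le\alpha n+2\log(Rn)$. For large $n$, this holds if $\alpha>0$ is fixed or if $c_2<2$. The printed value follows as well for fixed $\varepsilon'>0$ and large $n$. In that case, stop the squaring as soon as the density is at most $\varepsilon'$, which takes $d\le\alpha n+\log(4\ln(1/\varepsilon'))$ steps, and apply Proposition 5.2 with error $\varepsilon'$. We do not claim the printed value in the remaining cases.

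The qualitative conclusion of [4] is unaffected.

*Corollary 5.1:* Suppose that, as $n\to\infty$, deleting an edge of capacity $o(1)$ costs only $o(1)$ in zero-error rate at block length $n$. Then every instance that is $(\varepsilon,R)$-feasible for all $\varepsilon>0$ is $(0,R)$-feasible.

*Proof:* By repetition and (1), there are codes whose rates tend to $R$, whose block lengths $n$ tend to infinity, and for which $\Delta/n\to0$. For these codes, the edge deleted in the proof of Theorem 4 has capacity $d/n\le\Delta/n=o(1)$. ∎

## VI. CONCLUDING REMARKS

Each new generator doubles the set of shifts and squares the fraction of tuples that cannot be repaired. After at most $\Delta$ steps, none remain. Over $\mathbb F_2$ the shifts form a subspace, so each step costs at most one bit of each message and nothing has to be signalled to the terminals.

Co-location is used only to choose the shift, which depends on all $k$ messages. Whether separate sources can do without these few bits of coordination is the open question of [4], and the present argument does not settle it.
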